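\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{op}{Open Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\bfe{\mathbf{e}}
\def\bfp{\mathbf{p}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\dd{\mathrm{d}}
\def\Qq{\mathbb{Q}}
\def\Rr{\mathbb{R}}
\def\Tt{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\LLL{\mathcal{L}}
\def\MMM{\mathcal{M}}
\def\PPP{\mathcal{P}}
\def\WWW{\mathcal{W}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of uniformity]
{A short proof of uniformity of geodesic flow\\
in some non-integrable 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\thispagestyle{empty}

\section{Introduction and the sliding method}\label{sec1}

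The Kronecker--Weyl theorem describes how a straight line fills a torus.
Much less is understood when the torus is replaced by a $3$-manifold assembled from several cubes.
Call $\bfv\in\Rr^n$ a \textit{Kronecker direction} when its coordinates satisfy no non-trivial linear relation over~$\Qq$.
Beck, Chen and Yang~\cite{BCY} ask the following.

\begin{op}
In a finite polycube translation $3$-manifold, must every half-infinite geodesic that has a Kronecker direction and avoids the singularities be uniformly distributed?
\end{op}

For polysquare surfaces the answer is yes, by work of Gutkin~\cite{gutkin} and Veech~\cite{veech87}.
In three dimensions, the main result of~\cite{BCY} deals with products with the circle $\Tt=\Rr/\Zz$.
It is Theorem~3 of that paper, and contains Theorems 1 and~2 there.

\begin{theorem}\label{thm1}
Let $\PPP$ be a finite polysquare translation surface, and let $\bfv\in\Rr^3$ be a Kronecker direction.
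Then every half-infinite geodesic in $\MMM=\PPP\times\Tt$ that has direction $\bfv$ and avoids the singularities is uniformly distributed.
\end{theorem}

The proof in~\cite{BCY} combines the Gutkin--Veech theorem with an approximation of invariant sets by rectangles, chains of strips built from continued fractions, and a Fourier estimate.
A variant of it appears in~\cite{BCYnote}.
Athreya, B\'edaride, Hooper and Hubert~\cite{ABHH} study products of general translation surfaces with a circle by means of a criterion of Furstenberg~\cite{furstenberg}, which turns the question into one about eigenvalues of the flow on the surface.

We give a proof that needs neither these constructions nor any information on eigenvalues.
Every invariant set has integer volume.
If we slide an invariant set along the circle factor, then the volume by which it changes is both continuous and an integer, and so is zero.
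This \textit{sliding method} reduces the problem to the surface at once.
Both of its ingredients are old.
The integrality is observed in~\cite{BCY}, and it is folklore that a connected group of symmetries cannot move any one of finitely many ergodic components.
Our contribution is to notice that together they suffice.

With the Gutkin--Veech theorem quoted, as it is in~\cite{BCY}, the proof of Theorem~\ref{thm1} ends in Section~\ref{sec2}.
In Section~\ref{sec3} we also prove the part of that theorem which we use.
In Sections \ref{sec4}--\ref{sec5} we give a short proof of the remaining theorem of~\cite{BCY}, on split-coverings, in a more general form.
We do not solve the Open Problem.

Let us fix the notation.
A finite polycube translation manifold $\MMM$ of dimension $n=2$ or $3$ is a connected space made from $d$ unit cubes by gluing opposite faces in pairs by translations.
Its singularities lie on the edges of the cubes, where for $n=2$ we read squares for cubes and vertices for edges.
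Reduction modulo one is a map $\pi:\MMM\to\Tt^n$ which is a $d$-fold covering away from the edges.
We write $\lambda$ for Lebesgue measure, so that $\lambda(\MMM)=d$.

For $\bfu\in\Rr^n$, let $T_\bfu\bfp$ be the end of the straight segment that starts at $\bfp\in\MMM$ and has displacement~$\bfu$.
The map $T_\bfu$ is defined almost everywhere, preserves~$\lambda$, and takes the fibre $\pi^{-1}(\bfx)$ bijectively to $\pi^{-1}(\bfx+\bfu)$.
For every measurable $A\subset\MMM$, we have
\begin{equation}\label{eq1.1}
\lambda(A\bigtriangleup T_\bfu A)\to0
\quad\mbox{as $\bfu\to0$}.
\end{equation}
This is clear for finite unions of boxes, and follows in general by approximation.
The \textit{$\bfv$-flow} is the family $T_{t\bfv}$, $t\in\Rr$.
A measurable set $\WWW$ is \textit{invariant} if $\lambda(\WWW\bigtriangleup T_{t\bfv}\WWW)=0$ for all~$t$, and the flow is \textit{ergodic} if every invariant set has measure $0$ or~$d$.

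The Kronecker--Weyl theorem states that if $\bfv$ is a Kronecker direction, then
\begin{equation}\label{eq1.2}
\lim_{\tau\to\infty}\frac{1}{\tau}\int_0^\tau g(\bfx+t\bfv)\,\dd t=\int_{\Tt^n}g\,\dd\lambda
\end{equation}
for every $\bfx\in\Tt^n$ and every Riemann integrable Borel function~$g$.
In particular, the $\bfv$-flow on $\Tt^n$ is ergodic.

\begin{lemma}\label{lem11}
For a Kronecker direction, every invariant set $\WWW\subset\MMM$ has integer measure.
\end{lemma}

\begin{proof}
The integer valued function $\bfx\mapsto\vert\WWW\cap\pi^{-1}(\bfx)\vert$ is invariant under the flow on~$\Tt^n$, and so is constant almost everywhere.
Its integral is $\lambda(\WWW)$.
\end{proof}

\begin{lemma}[Gutkin--Veech]\label{lem12}
On a finite polysquare translation surface, the flow in any Kronecker direction is ergodic.
\end{lemma}

\begin{proof}[Proof of ergodicity in Theorem~\ref{thm1}]
Let $\WWW\subset\PPP\times\Tt$ be invariant.
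The slide $R_r(\bfp,z)=(\bfp,z+r)$ commutes with the flow, so $\WWW\bigtriangleup R_r\WWW$ is also invariant.
By Lemma~\ref{lem11}, the function
\begin{displaymath}
D(r)=\lambda(\WWW\bigtriangleup R_r\WWW),
\quad
r\in\Rr,
\end{displaymath}
takes integer values.
It is continuous, by \eqref{eq1.1} and the triangle inequality $\vert D(r)-D(r')\vert\le D(r-r')$.
As $D(0)=0$, it vanishes identically.
By Fubini's theorem, $\WWW$ therefore agrees up to a null set with a product $\WWW_0\times\Tt$.
The set $\WWW_0\subset\PPP$ is invariant under the flow in the Kronecker direction $(v_1,v_2)$, so by Lemma~\ref{lem12} it has zero or full measure.
\end{proof}

\section{From ergodicity to every geodesic}\label{sec2}

A half-infinite geodesic is uniformly distributed if the time average of every continuous function along it tends to the mean value of that function.
By the usual approximation, Jordan measurable test sets give the same notion.

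The next lemma completes the proof of Theorem~\ref{thm1}.
The principle behind it goes back to Furstenberg~\cite{furstenberg}, and is used in \cite[Section~4]{BCY}.
We argue directly, without constructing invariant measures.

\begin{lemma}\label{lem21}
Let $\bfv$ be a Kronecker direction for which the flow in a finite polycube translation manifold $\MMM$ is ergodic.
Then every geodesic $\LLL(t)=T_{t\bfv}\bfp_0$, $t\ge0$, that avoids the singularities is uniformly distributed.
\end{lemma}

\begin{proof}
Let $f$ be continuous on $\MMM$ with mean value zero.
For $S>0$, write
\begin{displaymath}
f_S(\bfp)=\frac{1}{S}\int_0^Sf(T_{t\bfv}\bfp)\,\dd t
\quad\mbox{and}\quad
g_S(\bfx)=\sum_{\bfp\in\pi^{-1}(\bfx)}\vert f_S(\bfp)\vert,
\end{displaymath}
with $f_S(\bfp)=0$ if the segment hits a singularity.
The function $g_S$ is bounded.
It is continuous at $\bfx$ unless the segment $\bfx+[0,S]\bfv$ meets the image of an edge, and such $\bfx$ form a null set.
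Hence $g_S$ is Riemann integrable.

The integrals of $f(\LLL(t))$ and $f_S(\LLL(t))$ over $[0,\tau]$ differ by at most $2S\sup\vert f\vert$, and $\vert f_S(\LLL(t))\vert\le g_S(\pi(\bfp_0)+t\bfv)$.
It follows from \eqref{eq1.2} that
\begin{displaymath}
\limsup_{\tau\to\infty}\left\vert\frac{1}{\tau}\int_0^\tau f(\LLL(t))\,\dd t\right\vert
\le\int_{\Tt^n}g_S\,\dd\lambda
=\int_\MMM\vert f_S\vert\,\dd\lambda.
\end{displaymath}
By the mean ergodic theorem, the right hand side tends to $0$ as $S\to\infty$.
\end{proof}

\section{Proof of Lemma~\ref{lem12}}\label{sec3}

This section is included only to make the paper self-contained.
The idea, that an invariant set is nearly full or nearly empty in every long thin box at a suitable scale, is that of Masur's criterion~\cite{masur}; see also Trevi\~no~\cite{trevino}.
Let $\Vert\cdot\Vert$ denote distance to the nearest integer, and let $\bfe$ be the unit vector in the $x$-direction.

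\begin{lemma}\label{lem31}
If $\alpha$ is irrational, then there are arbitrarily large integers $q$ such that $\Vert j\alpha\Vert>1/(2q)$ for all integers $j$ with $1\le\vert j\vert\le q/2$.
\end{lemma}

\begin{proof}
Dirichlet's theorem gives infinitely many reduced fractions $a/q$ with $\vert\alpha-a/q\vert<1/q^2$.
For these, $\Vert j\alpha\Vert>\Vert ja/q\Vert-\vert j\vert/q^2\ge1/(2q)$.
\end{proof}

Let the surface $\PPP$ have $d$ squares, rescale the direction to $\bfv=(\alpha,1)$, and let $\WWW\subset\PPP$ be invariant.
Put $\delta=1/(4d)$, take $q$ as in Lemma~\ref{lem31}, and write
\begin{displaymath}
I=[-\delta/q,\delta/q]
\quad\mbox{and}\quad
B=\{r\bfe+t\bfv:r\in I,\ \vert t\vert\le\delta q\}.
\end{displaymath}
The parallelogram $B$ has area $4\delta^2$.
Since $(m,j)=(m-j\alpha)\bfe+j\bfv$, the doubled parallelogram $2B$ contains no non-zero integer point, so $B$ embeds in~$\Tt^2$.
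Its preimage in $\PPP$ consists of disjoint closed discs around the vertices, of total area $4\delta^2d$.
The complement $\PPP'$ of these discs is connected.

For $\bfp\in\PPP'$, the set $B_\bfp=\{T_\bfu\bfp:\bfu\in B\}$ is an embedded copy of $B$ containing no vertex.
The density $\theta=\theta(\bfp)=\lambda(\WWW\cap B_\bfp)/\lambda(B)$ is continuous on~$\PPP'$.
By invariance, $\WWW\cap B_\bfp$ consists, up to a null set, of the points whose coordinate $r$ lies in some set $A\subset I$ of length $\vert A\vert=\theta\vert I\vert$.
The points of $B_\bfp$ with coordinate in $(A+r)\cap(I\setminus A)$ then lie in $T_{r\bfe}\WWW\setminus\WWW$, again up to a null set.
Hence, writing $\omega=\sup_{\vert r\vert\le\vert I\vert}\lambda(\WWW\bigtriangleup T_{r\bfe}\WWW)$, we have
\begin{displaymath}
\theta(1-\theta)
=\frac{1}{\vert I\vert^2}\int_{-\vert I\vert}^{\vert I\vert}\vert(A+r)\cap(I\setminus A)\vert\,\dd r
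\le\frac{2}{\vert I\vert}\cdot\frac{\omega}{2\delta q}
=\frac{\omega}{2\delta^2}.
\end{displaymath}
By \eqref{eq1.1}, we can choose $q$ so large that this is less than $\delta(1-\delta)$.
Then $\theta$ takes no value in $[\delta,1-\delta]$.
Since $\PPP'$ is connected, we may assume that $\theta<\delta$ throughout~$\PPP'$, replacing $\WWW$ by its complement if necessary.
Thus
\begin{displaymath}
\delta d>\int_{\PPP'}\theta\,\dd\lambda
=\frac{1}{\lambda(B)}\int_B\lambda(\WWW\cap T_\bfu\PPP')\,\dd\bfu
\ge\lambda(\WWW)-4\delta^2d.
\end{displaymath}
This gives $\lambda(\WWW)<1/2$, and so $\lambda(\WWW)=0$ by Lemma~\ref{lem11}.
\qed

\section{Split-coverings}\label{sec4}

We now turn to $3$-manifolds that need not have a circle factor.
A map $\rho:\MMM\to\MMM_0$ of finite polycube translation $3$-manifolds is an \textit{$s$-fold covering} if it takes each cube by translation onto a cube, respects the gluing of faces, and has $s$ cubes above each cube of~$\MMM_0$.
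An edge of $\MMM_0$ is \textit{fully branched} if a small loop around it permutes the $s$ sheets in a single cycle.

\begin{theorem}\label{thm2}
Let $\rho:\MMM\to\MMM_0$ be an $s$-fold covering with a fully branched edge, and let $\bfv$ be a Kronecker direction for which the flow in $\MMM_0$ is ergodic.
Then every half-infinite geodesic in $\MMM$ that has direction $\bfv$ and avoids the singularities is uniformly distributed.
\end{theorem}

This contains \cite[Theorem~4]{BCY}, as we now check.
There $\MMM_0=\Tt\times\PPP$, with the circle in the $x$-direction.
The manifold $\MMM$ is formed by joining $s$ copies of $\MMM_0$ in the $x$-direction and turning some of the faces perpendicular to that direction into walls.
The hypothesis is that $\MMM$ has two rows of $s$ cubes, adjacent in the $y$-direction, of which one is a single street of length $s$ and the other is cut by walls into $s$ streets of length~$1$.
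The conclusion is that of Theorem~\ref{thm2}, for every Kronecker direction.

Label the cubes of $\MMM$ by pairs $(i,\sigma)$, where $i\in\Zz/s\Zz$ and $\sigma$ is a square of~$\PPP$.
A step in the $y$- or $z$-direction keeps $i$ and changes $\sigma$ as in~$\PPP$, while a step in the $x$-direction keeps~$\sigma$.
Forgetting $i$ is therefore an $s$-fold covering of~$\MMM_0$.
Let $\sigma$ label the long street and $\sigma'$ the walled row.
Take one step in the $x$-direction, cross to the walled row, take one step back in the $x$-direction, and cross back.
The cubes visited are
\begin{displaymath}
(i,\sigma)\to(i+1,\sigma)\to(i+1,\sigma')\to(i+1,\sigma')\to(i+1,\sigma).
\end{displaymath}
In $\MMM_0$ this path goes once around an edge, and so that edge is fully branched.
The flow in $\MMM_0$ is ergodic by Section~\ref{sec1}, and Theorem~\ref{thm2} applies.

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

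We compare an invariant set on the two sides of a singular edge.
This idea is the splitting method of~\cite{BCY}, and has relatives in the study of discontinuous cocycles over rotations~\cite{CC,veech75}.
The simplification is that we do not search for nearly monochromatic rectangles.
We show instead that \eqref{eq1.1} would fail for a non-trivial invariant set.

By Lemma~\ref{lem21}, it is enough to prove ergodicity.
Permute the coordinates so that the fully branched edge is parallel to the $z$-axis, and rescale the direction to $\bfv=(\alpha,1,\beta)$.

Suppose that $\WWW\subset\MMM$ is invariant and has neither zero nor full measure.
Replace it by the set of points $\bfp$ whose complete geodesic avoids the edges and satisfies $T_{t\bfv}\bfp\in\WWW$ for almost all~$t$.
This changes $\WWW$ by a null set, and makes it a union of complete geodesics.
Since the flow in $\MMM_0$ is ergodic, almost every fibre of $\rho$ contains the same number $k$ of points of~$\WWW$, and $0<k<s$.

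Let $\Gamma\subset\Rr^3$ be the union of the axis-parallel lines through the integer points.
A path in $\Rr^3\setminus\Gamma$ from $\bfx$ to $\bfy$, reduced modulo one and lifted to~$\MMM$, gives a bijection $\pi^{-1}(\bfx)\to\pi^{-1}(\bfy)$.
This bijection depends only on the homotopy class of the path, and takes fibres of $\rho$ to fibres of~$\rho$.
We say that the path \textit{respects} $\WWW$ if the bijection takes $\WWW\cap\pi^{-1}(\bfx)$ onto $\WWW\cap\pi^{-1}(\bfy)$.
Every segment parallel to $\bfv$ does so.

A \textit{meridian} is a loop freely homotopic in $\Rr^3\setminus\Gamma$ to a small circle around the segment $\{(0,0,z):0<z<1\}$.
For a small circle, some power of the resulting permutation permutes a fibre of $\rho$ in a single cycle, because of the fully branched edge.
By conjugation, the same holds for every meridian.
An $s$-cycle preserves no set of $k$ of its points.
Hence
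\begin{equation}\label{eq5.1}
\mbox{for almost every $\bfx$, no meridian based at $\bfx$ respects $\WWW$}.
\end{equation}

Take a large $q$ as in Lemma~\ref{lem31}, and put
\begin{displaymath}
\eta=\frac{1}{2+4\vert\beta\vert},
\quad
h=\frac{\eta}{q},
\quad
N=\frac{q}{4},
\end{displaymath}
so that
\begin{equation}\label{eq5.2}
\Vert j\alpha\Vert>h
\quad\mbox{for all integers $j$ with $1\le\vert j\vert\le2N$}.
\end{equation}
Let $E\subset\Tt^3$ be the set of $\bfx$ for which the segment from $\bfx$ to $\bfx+h\bfe$ does not respect~$\WWW$.
By \eqref{eq1.1},
\begin{equation}\label{eq5.3}
\lambda(E)\le\lambda(\WWW\bigtriangleup T_{h\bfe}\WWW)\to0
\quad\mbox{as $q\to\infty$}.
\end{equation}

For $0<z<1$, consider the flat ribbon consisting of the points
\begin{displaymath}
\Phi(r,z,t)=(r,0,z)+t\bfv=(r+t\alpha,t,z+t\beta),
\quad
\vert r\vert\le h,
\quad
\vert t\vert\le N.
\end{displaymath}
Let $Z$ be the set of $z$ for which this ribbon meets $\Gamma$ only at its centre $(0,0,z)$.

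\begin{lemma}\label{lem51}
If $q$ is large, then $Z$ has length at least~$1/2$.
\end{lemma}

\begin{proof}
Meeting a line of $\Gamma$ in the $z$-direction requires $t\in\Zz$ and $r+t\alpha\in\Zz$.
By \eqref{eq5.2}, this happens only at the centre.

Meeting a line in the $x$-direction requires $t\in\Zz$ and $z+t\beta\in\Zz$, which excludes finitely many~$z$.

Meeting a line in the $y$-direction requires $r+t\alpha=m\in\Zz$ and $z+t\beta\in\Zz$, so that $z\equiv(r-m)\beta/\alpha\pmod{1}$.
There are at most $2N\vert\alpha\vert+3$ possible values of~$m$, and each excludes a set of $z$ of length at most $2h\vert\beta/\alpha\vert$.
The total is at most $\eta\vert\beta\vert+6h\vert\beta/\alpha\vert$, which is less than $1/2$ for large~$q$.
\end{proof}

The map $\Phi$ has Jacobian~$\pm1$, and is injective modulo one on the box
\begin{displaymath}
(-h,0)\times(0,1)\times(-N,N).
\end{displaymath}
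Indeed, if two points have the same image, then their values of $t$ differ by an integer $j$ with $\vert j\vert<2N$ and $\Vert j\alpha\Vert<h$.
By \eqref{eq5.2} we have $j=0$, and then the points coincide.

Now let $(r,z,t)\in(-h,0)\times Z\times(0,N)$.
The parallelogram with corners $\Phi(r,z,\pm t)$ and $\Phi(r+h,z,\pm t)$ lies in the ribbon.
It meets $\Gamma$ only at the interior point $(0,0,z)$, and does so transversally, so its boundary is a meridian.
The two sides parallel to $\bfv$ respect~$\WWW$.
By \eqref{eq5.1}, for almost every $(r,z,t)$ one of the other two sides does not, so that
\begin{displaymath}
\Phi(r,z,t)\in E
\quad\mbox{or}\quad
\Phi(r,z,-t)\in E
\end{displaymath}
modulo one.
Since $\Phi$ is injective and preserves volume, Lemma~\ref{lem51} gives
\begin{displaymath}
\lambda(E)\ge\frac{hN}{2}=\frac{\eta}{8}.
\end{displaymath}
As $\eta$ does not depend on~$q$, this contradicts \eqref{eq5.3}, and Theorem~\ref{thm2} follows.
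\qed

\begin{thebibliography}{99}

\bibitem{ABHH}
J.S. Athreya, N. B\'edaride, W.P. Hooper, P. Hubert.
Linear flows on translation prisms.
arXiv:2504.08955.

\bibitem{BCY}
J. Beck, W.W.L. Chen, Y. Yang.
Uniformity of geodesic flow in non-integrable $3$-manifolds.
arXiv:2403.19958.

\bibitem{BCYnote}
J. Beck, W.W.L. Chen, Y. Yang.
A note on the Kronecker--Weyl equidistribution theorem.
arXiv:2404.00077.

\bibitem{CC}
N. Chevallier, J.-P. Conze.
Ergodicity of cocycles over $2$-dimensional rotations.
arXiv:2501.15905.

\bibitem{furstenberg}
H. Furstenberg.
Strict ergodicity and transformation of the torus.
\textit{Amer. J. Math.} \textbf{83} (1961), 573--601.

\bibitem{gutkin}
E. Gutkin.
Billiards on almost integrable polyhedral surfaces.
\textit{Ergodic Theory Dynam. Systems} \textbf{4} (1984), 569--584.

\bibitem{masur}
H. Masur.
Hausdorff dimension of the set of nonergodic foliations of a quadratic differential.
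\textit{Duke Math. J.} \textbf{66} (1992), 387--442.

\bibitem{trevino}
R. Trevi\~no.
On the ergodicity of flat surfaces of finite area.
arXiv:1211.1313.

\bibitem{veech75}
W.A. Veech.
Finite group extensions of irrational rotations.
\textit{Israel J. Math.} \textbf{21} (1975), 240--259.

\bibitem{veech87}
W.A. Veech.
Boshernitzan's criterion for unique ergodicity of an interval exchange transformation.
\textit{Ergodic Theory Dynam. Systems} \textbf{7} (1987), 149--153.

\end{thebibliography}

\end{document}
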